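\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\z{\zeta}
\def\s{\sigma}\def\th{\theta}\def\vt{\vartheta}\def\ve{\varepsilon}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\E{\mathbb E}
\def\cM{\mathcal M}\def\cT{\mathcal T}\def\cJ{\mathcal J}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\pd{\partial}

\begin{document}

\begin{center}
\LARGE\textbf{Large deviations for regularized Hastings--Levitov aggregation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute large deviation rates, at speed $1/c$, for the planar aggregation models ALE$(\a,\eta)$ as the particle capacity $c$ and the regularization length tend to zero. Such rates were known for HL$(0)$, in which new particles do not respond to the existing cluster. We treat all $\eta$ when $0<\a\le2$, and $\eta\ge1$ when $\a=0$. This covers regularized HL$(\a)$ for $0<\a\le2$ and continuum versions of diffusion-limited aggregation, the Eden model and dielectric breakdown. The rate of a smooth growth history is a one-sided Poisson entropy. It charges for growth which is slower than the associated Loewner--Kufarev equation prescribes, and charges nothing for faster growth. For $\eta\ge\a/2$ we prove a full large deviation principle over all histories. If the clock is ignored, then in every case a full principle holds with rate function zero: each Loewner chain is followed with probability $e^{-o(1/c)}$.
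\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Hastings--Levitov aggregation}
A cluster built from many small particles usually influences where the next particle lands. Exposed tips and sheltered inlets grow at different rates, and this feedback is the main obstacle to a mathematical theory. In the plane, Hastings and Levitov \cite{HL} expressed it through the conformal map $\Phi$ from the exterior of the unit disk to the exterior of the cluster. To add a particle is to compose $\Phi$ with a map close to the identity, whose position and size are chosen using $|\Phi'|$.

In the family ALE$(\a,\eta)$, particles arrive near the angle $\th$ at rate $c^{-1}|\Phi'|^{-\eta}$ and have capacity $c|\Phi'|^{-\a}$. The derivative is read at a small distance $\s$ from the circle. The case $\eta=0$ is the regularized model HL$(\a)$. For $\a=2$ the particles have roughly equal areas, and one obtains the dielectric breakdown models, among them the Eden model ($\eta=-1$) and diffusion-limited aggregation, or DLA ($\eta=0$). On average, capacity is deposited at rate $|\Phi'|^{-\z}$, where
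$$\z=\a+\eta.$$
Norris, Silvestri and Turner \cite{NST} proved that the cluster typically grows as a disk when $\z\le1$.

We ask how likely the cluster is to grow in some other prescribed way. About $1/c$ particles are involved, so probabilities of the form $e^{-I/c}$ are expected. For HL$(0)$, where there is no feedback, Berestycki, Guskov and Viklund \cite{BGV} identified $I$ as a relative entropy. With feedback, the natural guess is the entropy of the required flux of particles relative to the flux which the prescribed cluster would attract. However, $|\Phi'|$ at distance $\s\to0$ is not a continuous function of the macroscopic shape. The cluster can change its own rates by developing structure too fine to be seen in the limit.

We will show that the guess is exact where growth has to be held back, and that fine structure removes the whole cost where growth has to be accelerated.

\subsection{Statement of results}
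Set $\T=\R/2\pi\Z$ and $D_0=\{|z|>1\}$, and write $\fint$ for the average over $\T$. Define
$$
H(\th,z)=\frac{z+e^{i\th}}{z-e^{i\th}},\qquad P_y(\th)=\re H(0,e^{y+i\th}),\qquad Df(z)=zf'(z).
$$
We identify a function $f$ on $\T$ with the measure $f\,d\th/2\pi$, and write $P_y\mu(\th)=\int P_y(\th-\vt)\mu(d\vt)$. A measurable family $(\rho_s)$ of measures on $\T$ of bounded mass drives a Loewner chain $(\phi_s)$ of univalent functions on $D_0$, by
\begin{equation}\label{LK}
\pd_s\phi_s=p_s\,D\phi_s,\qquad p_s(z)=\int H(\th,z)\rho_s(d\th),\qquad\phi_0(z)=z.
\end{equation}
The capacity of $\phi_s$ is $\log\phi_s'(\infty)=\int_0^s\rho_u(\T)du$.

Fix probability measures $(\nu_u)_{u>0}$, with $\nu_u$ supported in $\{|\th|\le\Lambda\sqrt u\}$ for some constant $\Lambda$. Let $(F_\g)_{\g\ge0}$ be the chain which they drive, and put $F_{\g,\th}(z)=e^{i\th}F_\g(e^{-i\th}z)$. This map attaches a particle of capacity $\g$ at angle $\th$. The choice $\nu_u=\d_0$ gives slits, and the particle families of \cite{NST} have this form by the appendix to that paper. The ALE$(\a,\eta)$ process $(\Phi_t)_{t\ge0}$ starts from the identity and jumps from $\phi$ to $\phi\circ F_{\g(\th,\phi),\th}$ at rate $\lambda(\th,\phi)d\th/2\pi$, where
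$$
\g(\th,\phi)=c|\phi'(e^{\s+i\th})|^{-\a},\qquad\lambda(\th,\phi)=c^{-1}|\phi'(e^{\s+i\th})|^{-\eta}.
$$
Write $J_n,\Theta_n,\g_n$ for the time, angle and capacity of the $n$th particle, and $\cT_t$ for the capacity of $\Phi_t$. We assume throughout that
\begin{equation}\label{PAR}
0<\a\le2\text{ and }\eta\in\R,\qquad\text{or}\qquad\a=0\text{ and }\eta\ge1,
\end{equation}
and we consider any limit in which
\begin{equation}\label{LIM}
c\to0,\qquad\s\to0,\qquad\frac{\s^2}{c\log(1/c)}\to\infty.
\end{equation}

Arbitrarily fast growth will turn out to have zero rate, so we parametrize by the sum $s$ of time and capacity. Fix $S<\infty$. A \emph{history} is a measure $\rho=\rho_s(d\th)ds$ on $\T\times[0,S]$ with $\rho_s(\T)\le1$. It determines a chain $\phi=\phi^\rho$ and a clock
$$t(s)=\int_0^sb_u\,du,\qquad b_s=1-\rho_s(\T).$$
The set $\cM$ of histories is compact in the weak topology. By Lemma \ref{CONT}, this topology is given by the metric
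$$d(\rho,\tilde\rho)=\sup_{s\le S}\sup_{|z|=2}|\phi^\rho_s(z)-\phi^{\tilde\rho}_s(z)|.$$
The history $\rho^c$ of the ALE process is defined by stopping the clock while each particle is grown. Put $s_n=J_n+\g_1+\dots+\g_{n-1}$. For $s\in[s_n,s_n+\g_n)$, let $\rho^c_s$ be $\nu_{s-s_n}$ rotated by $\Theta_n$. For other $s$ let $\rho_s^c=0$. Then
$$\phi^{\rho^c}_{t+\cT_t}=\Phi_t.$$
While the capacity is bounded, the distortion theorem bounds $\g$ and $\lambda$ above and below, for fixed $c$ and $\s$. So $\rho^c$ is well defined, and the capacity eventually exceeds every bound.

Set $h(x)=x\log x-x+1$ and $h_-(x)=h(x\wedge1)$, and define
$$G(x,y)=y\,h(x/y),\qquad G_-(x,y)=y\,h_-(x/y),\qquad G_-(x,0)=0.$$
Call a history \emph{regular} if it has a strictly positive $C^\infty$ density $m_s(\th)$ and $b_s>0$ on $[0,S]$. Its chain is then smooth up to the circle, and we define
\begin{equation}\label{RATE}
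I(\rho)=\int_0^S\fint G_-\left(m_s(\th)|\phi_s'(e^{i\th})|^\a,\ b_s|\phi_s'(e^{i\th})|^{-\eta}\right)d\th\,ds.
\end{equation}
Up to a factor $c$, the first argument of $G_-$ is the flux of particles which the history needs, and the second is the flux which the model supplies.

\begin{theorem}\label{LOCAL}
For every regular history $\rho$,
$$
\lim_{\d\to0}\liminf_{c\to0}c\log\PP(d(\rho^c,\rho)<\d)=\lim_{\d\to0}\limsup_{c\to0}c\log\PP(d(\rho^c,\rho)<\d)=-I(\rho).
$$
\end{theorem}

For example, disks of radius $e^{\tau(t)}$ at times $t\le T$ have rate
$$\int_0^Te^{-\eta\tau}h_-(\dot\tau e^{\z\tau})\,dt.$$

When $\eta>0$ we extend \eqref{RATE} to all histories. Let $m_s$ be the density of the absolutely continuous part of $\rho_s$. If $b_s=0$, the inner integral is $0$. If $b_s>0$ and $1/\phi_s'$ belongs to the Hardy space $H^\eta(D_0)$, it is defined using radial limits. In the remaining case it is $\infty$.

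\begin{theorem}\label{FULL}
Suppose in addition that $\eta\ge\a/2$. Then $I$ is lower semicontinuous on $\cM$ and, for all open sets $O$ and closed sets $K$,
$$
\liminf_{c\to0}c\log\PP(\rho^c\in O)\ge-\inf_OI,\qquad\limsup_{c\to0}c\log\PP(\rho^c\in K)\le-\inf_KI.
$$
\end{theorem}

Our last result holds for all parameters in \eqref{PAR} and needs no smoothness. Call $\rho$ a \emph{supersolution} if, for almost all $s$,
$$P_y\rho_s(\th)\ge b_s|\phi_s'(e^{y+i\th})|^{-\z}\qquad\text{for all $y>0$ and all $\th$}.$$
Let $\cM_1$ be the set of histories with $b\equiv0$. Let $\hat\rho^c\in\cM_1$ be defined in the same way as $\rho^c$, but with the waiting times between particles deleted. Thus $\hat\rho^c$ describes the discrete-time cluster, indexed by capacity.

\begin{theorem}\label{ZERO}
For every supersolution $\rho$ and all $\d>0$,
$$c\log\PP(d(\rho^c,\rho)<\d)\to0.$$
Moreover, $\hat\rho^c$ satisfies the large deviation principle on $\cM_1$, at speed $1/c$, with rate function identically zero.
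\end{theorem}

\subsection{Commentary and review of related work}
The small-particle limit of HL$(0)$ was found by Norris and Turner \cite{NT}, and its fluctuations by Silvestri \cite{Sil}. Prescribed non-uniform attachment laws were treated in \cite{JST12}. The regularization comes from \cite{JST15}, and the two-parameter family from \cite{STV}. Disk limits with Gaussian fluctuations, for $\s$ a power of $c$, were obtained in \cite{NST0} for $\a=0$ and in \cite{NST} for $\z\le1$.

The closest result to ours is \cite{BGV}. It gives a large deviation principle for the driving measure of HL$(0)$, whose rate is the entropy relative to the uniform measure. We know of no earlier computation of a large deviation rate for these models with feedback. The second part of Theorem \ref{ZERO} answers the same question as \cite{BGV}, and shows that the entropy does not survive any positive value of $\a$.

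The method for the lower bound is taken from \cite{NST}. One writes the difference between the process and a deterministic chain as a martingale plus a drift, both carried forward by the linearized flow. That flow pushes evaluation points away from the circle, and a stopping time closes the estimates. In \cite{NST} this is done around the disk, under the law of the process. We do it under a changed law, around chains which oscillate on the scale $\s$. We also work with $\log\Phi'$, for which the distortion theorem supplies all the derivative bounds we need.

Two mechanisms make acceleration free. For $\z\ge1$ there are periodic travelling fronts of every speed greater than that of a flat front. For $\z=2$ these are the fingers of Saffman and Taylor \cite{ST}. Replacing unstable fingering by a relaxed macroscopic law is an idea familiar from Otto \cite{Otto}. For $\z<1$ the fronts have needle tips which must be forced, but if $\a>0$ the particles at those tips are so large that few are needed. Thus the rate at speed $1/c$ does not detect the transition at $\z=1$ when $\a>0$. Unequal speeds for the two tails are also known in first-passage percolation \cite{Kes}.

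The upper bound says that fine structure cannot make deceleration cheaper. For HL$(\a)$, DLA and the Eden model, this rests on the fact that the area available to new particles is limited.

We leave some questions open. For $\eta<\a/2$ we do not identify the rate of every irregular history with $b\not\equiv0$. We do not treat $\s=0$ or parameters outside \eqref{PAR}. Nor do we find the true order of the subexponential probabilities in Theorem \ref{ZERO}.

\subsection{Structure of the paper}
Section \ref{LKS} is deterministic, and constructs the oscillating chains. In Section \ref{INT} we use an interpolation formula to show that a steered process follows them. The lower bound is proved in Section \ref{LOW} and the upper bounds in Section \ref{UPP}. Appendix \ref{APP} contains estimates for a single particle and for oscillating boundary values. Constants $C$ may change from line to line, but do not depend on $c$ or $\s$.

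\section{Loewner--Kufarev equation}\label{LKS}
\subsection{Linearization and push-out}
We recall some standard facts \cite[Chapter 6]{Pom75}. The solution of \eqref{LK} satisfies $\phi_t=\phi_s\circ\xi_{s,t}$ for $s\le t$, where
$$\pd_s\xi_{s,t}=-\xi_{s,t}\,p_s(\xi_{s,t}),\qquad\xi_{t,t}(z)=z.$$
If $\rho_s$ has a density with values in $[1/A,A]$, then $\re p_s$ takes values in the same interval. This gives the push-out estimate
\begin{equation}\label{PUSH}
(t-s)/A\le\log|\xi_{s,t}(z)/z|\le A(t-s).
\end{equation}
If the density is $C^\infty$, then $p$, $\xi$ and $\phi$ are smooth up to the circle, and $\phi_t$ is injective on $\{|z|\ge1\}$ with non-vanishing derivative.

Let $U_t=\log\phi_t'$, with the branch which is real at $\infty$. Then
\begin{equation}\label{UEQ}
\pd_tU=p\,DU+p+Dp.
\end{equation}
This equation is affine, and its linearized flow is composition with $\xi_{s,t}$. Suppose $Y_t$ is holomorphic in $D_0$ and $C^1$ in $t$ apart from finitely many jumps, with $Y_0=0$. By differentiating $s\mapsto(Y_s-U_s)(\xi_{s,t}(z))$ we obtain
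\begin{equation}\label{VOC}
(Y_t-U_t)(z)=\sum_{s\le t}(Y_s-Y_{s-})(\xi_{s,t}(z))+\int_0^tR_s(\xi_{s,t}(z))\,ds,
\end{equation}
where $R=\pd_tY-p\,DY-p-Dp$.

For any univalent $\phi$ on $D_0$, Bieberbach's inequality in the disk of radius $|z|-1$ about $z$, followed by Cauchy's estimate, gives
\begin{equation}\label{DIST}
|(\log\phi')'(z)|\le\frac4{|z|-1},\qquad|(\log\phi')''(z)|\le\frac{16}{(|z|-1)^2}.
\end{equation}
For $\rho\in\cM$, the growth theorem gives $|\phi_s(z)|\le4e^S|z|$. Hence, for driving measures of bounded mass and $|z|=e^y$ with $0<y\le1$,
\begin{equation}\label{CRUDE}
|\pd_s\phi_s(z)|+|\pd_sU_s(z)|\le C/y^2.
\end{equation}

\subsection{Continuity and smoothing}
\begin{lemma}\label{CONT}
The metric $d$ induces the weak topology on $\cM$. If $\rho^k\to\rho$, then $\phi^k_s\to\phi_s$ locally uniformly in $D_0$, uniformly in $s$. If also $\rho$ is regular, $y_k\downarrow0$ and $g$ is smooth, then, uniformly in $s$,
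\begin{gather*}
\fint|\phi^k_s(e^{y_k+i\th})-\phi_s(e^{i\th})|^2d\th\to0,\\
\fint g(\th,s)\left(\log|(\phi^k_s)'(e^{y_k+i\th})|-\log|\phi_s'(e^{i\th})|\right)d\th\to0.
\end{gather*}
\end{lemma}
\begin{proof}
For fixed $z$ and $t$, the paths $s\mapsto\xi^k_{s,t}(z)$ are uniformly Lipschitz and stay in a compact subset of $D_0$. Any subsequential limit solves the integral equation for $\xi_{s,t}(z)$, which has a unique solution. So $\phi_t^k(z)\to\phi_t(z)$, and equicontinuity makes the convergence uniform. The chain determines $p_s$, and hence $\rho_s$, for almost all $s$. Since $\cM$ is compact, the first claim follows.

Each Laurent coefficient of $\phi^k_s$ and of $\log(\phi^k_s)'$ therefore converges, uniformly in $s$. By the area theorem, the coefficients $a_j$ of $z^{-j}$ in $\phi^k_s$ satisfy $\sum_{j\ge1}j|a_j|^2\le e^{2S}$. By \eqref{DIST} at $|z|=1+1/j$, the coefficient of $z^{-j}$ in $\log(\phi^k_s)'$ is bounded by $16$. These bounds control the tails of the Fourier series in the last two claims.
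\end{proof}

For $\rho\in\cM$ and $y>0$, define
$$
I_y(\rho)=\int_0^S\fint G_-\left(P_y\rho_s(\th)|\phi_s'(e^{y+i\th})|^\a,\ b_s|\phi_s'(e^{y+i\th})|^{-\eta}\right)d\th\,ds.
$$

\begin{lemma}\label{SMOOTH}
For every $\rho\in\cM$ there are regular histories $\rho^k\to\rho$ with
$$\limsup_{k\to\infty}I(\rho^k)\le\liminf_{y\to0}I_y(\rho).$$
\end{lemma}
\begin{proof}
The measures $P_y\rho_s$ drive the chain $e^{-y}\phi_s(e^yz)$, whose derivative is $\phi_s'(e^yz)$. So $I_y(\rho)$ is the value of \eqref{RATE} at $P_y\rho$.

Extend $\rho$ by zero outside $[0,S]$ and mollify it in $s$ on the scale $1/k$. Multiply by $1-1/k$ and add the constant density $1/(2k)$, to obtain $\tilde\rho^k$. Then $P_y\tilde\rho^k$ is regular, and $\tilde\rho^k_s\to\rho_s$ weakly for almost all $s$. Since $G_-$ is continuous on $[0,\infty)^2$, Lemma \ref{CONT} and bounded convergence give
$$I(P_y\tilde\rho^k)=I_y(\tilde\rho^k)\to I_y(\rho).$$
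Finally, $P_y\rho\to\rho$ as $y\to0$, and we take a diagonal sequence.
\end{proof}

\subsection{Travelling profiles}
A \emph{profile} is a function $q$ which is holomorphic, with positive real part, in a neighbourhood of the closed unit disk, and has $q(0)=1$. It will describe a periodic front on which $|\phi'|$ is divided by $|q|$ and the driving density is multiplied by $\re q$. For $V>0$ and $r\in(0,1)$, set
$$
e(V,r;q)=\fint|q(re^{i\vt})|^\eta\,h\left(\frac{V\re q(e^{i\vt})}{|q(re^{i\vt})|^\z}\right)d\vt.
$$
This will be the cost of moving the front at $V$ times the speed of a flat front. The flat profile has $e(V,r;1)=h(V)$.

\begin{lemma}\label{CELL}
For each $V_0>1$ there are profiles $(q_v)_{0<v\le1}$ and a constant $M$ such that, as $v\to0$,
$$e(V,e^{-vx};q_v)\to M\,h(V/V_0),$$
uniformly for $V$ and $x$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
We first find a holomorphic function $Q$ on the unit disk, with $Q(0)=1$ and $\re Q>0$, which extends continuously to the circle except possibly at $1$, and satisfies
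\begin{equation}\label{FRONT}
V_0\re Q(w)=|Q(w)|^\z\qquad\text{for }|w|=1,\ w\ne\pm1.
\end{equation}
It will also satisfy $|Q(w)|\asymp|1+w|^{\b_-}|1-w|^{-\b_+}$ in the disk, for suitable exponents $\b_\pm$.

For $\z>1$, the domain $\{w:V_0\re w>|w|^\z\}$ is bounded, convex and symmetric about $\R$, and contains $1$. Its defining function is $C^{1,\ve}$ for some $\ve>0$, and has non-zero gradient on the boundary. Let $Q$ be the Riemann map onto this domain with $Q(0)=1$ and $Q'(0)>0$. Then $Q(-1)=0$. By the Kellogg--Warschawski theorem \cite[Section 3.3]{Pom92}, $Q'$ extends continuously to the closed disk and has no zeros there. So $Q$ is Lipschitz and $(\b_-,\b_+)=(1,0)$.

For $\z=1$, take $Q(w)=((1+w)/(1-w))^\b$, where $\b\in(0,1)$ is given by $\cos(\b\pi/2)=1/V_0$. Then $\b_\pm=\b$.

For $\z<1$, take $Q(w)=1/\tilde Q(-w)$, where $\tilde Q$ is the function constructed above for the exponent $2-\z$. Then \eqref{FRONT} holds and $(\b_-,\b_+)=(0,1)$.

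Put $r'=\exp(-v^{\z\vee1})$ and $q_v(w)=Q(r'w)$. For $|w|=1$, write
$$Q_1=Q(r'w),\qquad Q_2=Q(r'e^{-vx}w),\qquad B=V\re Q_1/|Q_2|^\z.$$
By \eqref{FRONT}, the integrand $|Q_2|^\eta h(B)$ converges to $|Q(w)|^\eta h(V/V_0)$, uniformly away from $w=\pm1$. The lemma will follow, with $M=\fint|Q(e^{i\vt})|^\eta d\vt$, once we show that small arcs about $\pm1$ contribute little. We have
$$|Q_2|\asymp(v+|1+w|)^{\b_-}(v+|1-w|)^{-\b_+}.$$
By \eqref{PAR}, we have $\eta>-1$ if $\z>1$, while $|\eta|\le1$ if $\z=1$, and $\eta<1$ if $\z<1$. In each case $|Q_2|^\eta$ is dominated by a fixed integrable function of $w$.

If $\z>1$, then
$$\re Q_1\le\re Q(w)+Cv^\z\le C(v+|1+w|)^\z,$$
so $B$ is bounded. If $\z=1$, then $|Q_1|\asymp|Q_2|$, so again $B$ is bounded. This settles both cases.

If $\z<1$, then $\a>0$ and $|Q_1|\asymp|Q_2|\asymp(v+|1-w|)^{-1}$. Hence $\log_+B\le C|Q_2|^{\a/2}$. Since $h(B)\le1+B\log_+B$, we get
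$$|Q_2|^\eta h(B)\le|Q_2|^\eta+C(v+|1-w|)^{\a/2}\re Q_1.$$
The last term is bounded near $-1$. Since $\re Q_1$ has mean $1$, the integral of that term over $\{|1-w|\le\d\}$ is at most $C(v+\d)^{\a/2}$.
\end{proof}

\subsection{Oscillating chains}
From here to the end of Section \ref{LOW}, deterministic chains are indexed by the real time $t\in[0,T]$. For a positive driving density $m$ with chain $\phi$, define the two-sided cost
$$
\cJ_\s(m)=\int_0^T\fint G\left(m(\th,t)|\phi_t'(e^{\s+i\th})|^\a,\ |\phi_t'(e^{\s+i\th})|^{-\eta}\right)d\th\,dt.
$$

\begin{proposition}\label{OSC}
Let $\bar m$ be a smooth positive density on $\T\times[0,T]$ with chain $\bar\phi$. Put $a=|\bar\phi_t'(e^{i\th})|$ and $V=\bar ma^\z$. For all $\ve\in(0,1)$ there are a constant $A$ and, for all small $\s$, smooth densities $m^\s$ with the following properties. We have $1/A\le m^\s\le A$, the associated chains satisfy $|U_t^\s|\le A$ on $D_0$, and $m^\s\to\bar m$ weakly as $\s\to0$. Moreover,
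$$\limsup_{\s\to0}\cJ_\s(m^\s)\le\int_0^T\fint a^{-\eta}h_-(V)\,d\th\,dt+C\ve,$$
where $C$ depends only on $\bar m$, $\eta$ and $T$.
\end{proposition}
\begin{proof}
Let $\bar p$ and $\bar U$ be associated with $\bar m$, and write $\bar p=\bar m+i\omega$ on the circle. Define a phase $X$ by
\begin{equation}\label{PHASE}
\pd_tX=\omega\,\pd_\th X,\qquad X(\th,0)=\th.
\end{equation}
Then $X$ is smooth, $X_\th=\pd_\th X$ is positive, and $X(\th+2\pi,t)=X(\th,t)+2\pi$.

\emph{Choice of profiles.} By Lemma \ref{CELL} and compactness, we can cover $[1+\ve,\max V]$ by finitely many open intervals $L_j$, and find $v>0$ and profiles $q_j$, such that
$$e(V',e^{-vx};q_j)\le\ve\qquad\text{for all $V'\in L_j$ and all $x$ in the range of $X_\th$}.$$
Choose smooth functions $\chi_j:\T\times[0,T]\to[0,1]$ with disjoint supports, that of $\chi_j$ lying in $\{V\in L_j,\ t>0\}$. By inner regularity of Lebesgue measure, we can arrange that, outside a set of arbitrarily small measure, either some $\chi_j=1$, or else all $\chi_j=0$ and $V<1+\ve$. Put
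$$q(\th,t,w)=1+\sum_j\chi_j(\th,t)(q_j(w)-1).$$
For each $(\th,t)$ this is a profile. Its values on the closed disk lie in a compact subset of the right half-plane which does not depend on the $\chi_j$. So the exceptional set can be made to contribute at most $\ve$ to the following integral. Since $h(V)\le h_-(V)+\ve$ for $V<1+\ve$, we obtain
\begin{equation}\label{TWO}
\int_0^T\fint a^{-\eta}e\left(V,e^{-vX_\th};q(\th,t,\cdot)\right)d\th\,dt\le\int_0^T\fint a^{-\eta}h_-(V)\,d\th\,dt+C\ve.
\end{equation}

\emph{Construction.} Let $n=\lceil v/\s\rceil$ and $q^n(\th,t)=q(\th,t,e^{-inX})$. With the projection $\Pi$ of Lemma \ref{PROJ}, define
$$f=\Pi(\bar m(q^n-1)),\qquad\ell=\Pi(\log q^n),\qquad p=\bar p+f,\qquad Y=\bar U-\ell.$$
Let $m^\s$ be the boundary value of $\re p$. Since $p(\infty)$ is real, $p$ is the function associated with $m^\s$ in \eqref{LK}. By Lemma \ref{PROJ}(a), on the circle, with errors $O(1/n)$ in $C^1$,
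\begin{equation}\label{ANS}
p\approx\bar mq^n+i\omega,\qquad Y\approx\bar U-\log q^n.
\end{equation}
In particular $m^\s=\bar m\re q^n+O(1/n)$. So $m^\s$ is bounded above and below, and converges weakly to $\bar m$. Also $Y_0=0$.

\emph{Comparison of $Y$ with $U^\s$.} On the circle $D=-i\pd_\th$. By \eqref{ANS}, the residual in \eqref{VOC} is given there by
\begin{align*}
R&=-\frac{\pd_tq^n}{q^n}-i(\bar mq^n+i\omega)\frac{\pd_\th q^n}{q^n}+i\bar m\,\pd_\th q^n+O(1)\\
&=-\frac{\pd_tq^n-\omega\,\pd_\th q^n}{q^n}+O(1).
\end{align*}
The terms of order $n$ cancel by \eqref{PHASE}. By the maximum principle, $|R|\le C$ throughout $D_0$. On the other hand, \eqref{UEQ} for $\bar U$ gives
$$R=-\pd_t\ell+(\bar p+f)D\ell-fD\bar U-f-Df.$$
By Lemma \ref{PROJ}(b), this tends to $0$ uniformly on $\{|z|\ge r\}\times[0,T]$ for each $r>1$. Now use \eqref{VOC} and \eqref{PUSH}, and split the integral at time $t-\d$. For every $\d>0$,
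$$\sup_{t,z}|Y_t(z)-U^\s_t(z)|\le C\d+T\sup_t\sup_{|z|\ge e^{\d/A}}|R_t(z)|.$$
Hence $U^\s=\bar U-\ell+o(1)$ uniformly, and in particular $U^\s$ is bounded.

\emph{Cost.} Write $\phi^\s$ for the chain driven by $m^\s$. By Lemma \ref{PROJ}(c), uniformly in $(\th,t)$,
$$|(\phi^\s_t)'(e^{\s+i\th})|=a/|q(\th,t,e^{-vX_\th-inX})|+o(1).$$
So, up to $o(1)$, the integrand of $\cJ_\s(m^\s)$ is a fixed continuous function of $(\th,t,e^{-inX})$. Since $X_\th>0$, the Riemann--Lebesgue lemma lets us replace this function by its average over the last variable. Thus $\cJ_\s(m^\s)$ converges to the left side of \eqref{TWO}.
\end{proof}

\section{Interpolation formula for a steered process}\label{INT}
\subsection{Form of the formula}
Fix $A,T<\infty$ and $\d\in(0,1]$. Let $m$ be a continuous density on $\T\times[0,T]$, which may depend on $c$. Suppose that $1/A\le m\le A$, and that its chain satisfies $|U_t|\le A$. Set
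$$Y_t=\log\Phi_t',\qquad T_0=\inf\Big\{t\le T:\max_{|z|=e^\s}|Y_t(z)-U_t(z)|>\d\Big\},$$
with $\inf\emptyset=\infty$. Write $\g_t(\th)=\g(\th,\Phi_{t-})$ and $\lambda_t(\th)=\lambda(\th,\Phi_{t-})$. Let $\QQ$ be the law under which, for $t\le T\wedge T_0$, the rate $\lambda_t$ is replaced by
$$\tilde\lambda_t(\th)=m(\th,t)/\g_t(\th).$$
Particle capacities are chosen as before. For such $t$ we have $\g_t\asymp c$ and $\lambda_t\asymp\tilde\lambda_t\asymp1/c$.

Let $\Delta_t(\th,z)$ be the change in $Y(z)$ caused by a particle arriving at $(\th,t)$. Let $\tilde\mu$ be the point process $\sum_n\d_{(\Theta_n,J_n)}$ minus its $\QQ$-compensator. Fix $t\le T$ and $|z|=e^\s$, and write $\xi_s=\xi_{s,t}(z)$. Since $Y$ is constant between jumps, \eqref{VOC} shows that, on $\{t\le T_0\}$,
\begin{equation}\label{IF}
Y_t(z)-U_t(z)=M_t+A_t,
\end{equation}
where, for $u\le t$,
\begin{align*}
M_u&=\int_{\T\times(0,u\wedge T_0]}\Delta_s(\th,\xi_s)\,\tilde\mu(d\th,ds),\\
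A_t&=\int_0^t\fint\left(\frac{\Delta_s(\th,\cdot)}{\g_s(\th)}-H\,DY_s-H-DH\right)(\xi_s)\,m(\th,s)\,d\th\,ds.
\end{align*}
Here $H=H(\th,\cdot)$. This is the interpolation formula of \cite{NST}, for the equation \eqref{UEQ}.

\subsection{Estimation of terms}
\begin{proposition}\label{STEER}
In the limit \eqref{LIM}, we have $\QQ(T_0\le T)\to0$.
\end{proposition}
\begin{proof}
By \eqref{PUSH}, $\xi_s$ is bounded and
$$d_s:=|\xi_s|-1\ge\s+(t-s)/A.$$
Since $\s/\sqrt c\to\infty$, Lemma \ref{PART} applies at $\xi_s$. We also have $\fint|\xi_s-e^{i\th}|^{-2}d\th\le1/d_s$. Therefore, on $\{t\le T_0\}$,
$$|A_t|\le C\sqrt c\int_0^t\frac{ds}{d_s^2}\le\frac{C\sqrt c}\s.$$
The jumps of the martingale $(M_u)_{u\le t}$ are at most $Cc/\s^2$, and its predictable quadratic variation is at most
$$Cc\int_0^t\frac{ds}{d_s^3}\le\frac{Cc}{\s^2}.$$
Apply Bernstein's inequality for martingales with bounded jumps to the real and imaginary parts of $M$. For small $c$, by \eqref{IF},
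$$\QQ\left(t\le T_0,\ |Y_t(z)-U_t(z)|>\d/4\right)\le4\exp(-\d^2\s^2/(Cc)).$$

We use this for all times $t\le T$ which are multiples of $c^3$, and for a grid of points $z$ on $\{|z|=e^\s\}$ with spacing $\d\s/C$. For small $c$ there are at most $c^{-4}$ such pairs, so the total failure probability tends to $0$ by \eqref{LIM}. When there is no failure, \eqref{DIST} gives
$$\max_{|z|=e^\s}|Y_t(z)-U_t(z)|\le\d/2$$
at every grid time $t\le T_0\wedge T$.

The jump rate up to $T_0\wedge T$ is at most $C/c$. So, with probability $1-O(c)$, no interval between grid times contains two of these jumps. Suppose that both good events occur and $T_0\le T$. Between the last grid time before $T_0$ and $T_0$ itself, $Y$ changes by at most $Cc/\s^2$ on $\{|z|=e^\s\}$, by Lemma \ref{PART}. By \eqref{CRUDE}, $U$ changes by at most $Cc^3/\s^2$. For small $c$, the maximum at time $T_0$ is then less than $\d$, which contradicts right-continuity.
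\end{proof}

\section{Large deviation lower bound}\label{LOW}
\begin{proposition}\label{LB}
For all $\rho\in\cM$ and all $\d'>0$,
$$\liminf_{c\to0}c\log\PP(d(\rho^c,\rho)<\d')\ge-\liminf_{y\to0}I_y(\rho).$$
If $\rho$ is regular, the right side equals $-I(\rho)$.
\end{proposition}
\begin{proof}
For regular $\rho$, the integrand of $I_y$ converges uniformly to that of $I$. By Lemma \ref{SMOOTH}, it is therefore enough to prove the bound $-I(\rho)$ for regular $\rho$.

Let $T=t(S)$, let $\bar s$ be the inverse of the clock, and put
$$\bar m(\th,t)=m_{\bar s(t)}(\th)/b_{\bar s(t)}.$$
Then $\bar s(t)=t+\int_0^t\fint\bar m$. In the notation of Proposition \ref{OSC},
$$I(\rho)=\int_0^T\fint a^{-\eta}h_-(V)\,d\th\,dt.$$
Fix $\ve$, take $m^\s$ from that proposition, and define $\QQ$ using $m=m^\s$ and a small $\d>0$.

For any continuous function $g$, the process
$$\sum_{J_n\le t\wedge T_0}\g_n\,g(\Theta_n,J_n)-\int_0^{t\wedge T_0}\fint g\,m^\s\,d\th\,du,\qquad t\le T,$$
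is a $\QQ$-martingale of variance $O(c)$. We use Doob's inequality, Proposition \ref{STEER} and the weak convergence of $m^\s$. They show that, in $\QQ$-probability, $\sum_{J_n\le T}\g_n\d_{(\Theta_n,J_n)}$ converges weakly to $\bar m\,d\th\,dt/2\pi$, and $t+\cT_t\to\bar s(t)$ uniformly on $[0,T]$.

On $\{T_0>T\}$, each particle added by time $T$ has capacity $O(c)$, and is driven within $O(\sqrt c)$ of its angle $\Theta_n$. Later particles affect $\rho^c$ only for $s\ge T+\cT_T=S-o(1)$, where its mass is $o(1)$. Hence there are events $E_c\subseteq\{T_0>T\}$, determined by the process up to time $T$, on which $d(\rho^c,\rho)<\d'$, and such that $\QQ(E_c)\to1$.

The likelihood ratio $e^L=d\QQ/d\PP$ up to time $T\wedge T_0$ satisfies
$$cL=c\int_{\T\times(0,T\wedge T_0]}\log(\tilde\lambda/\lambda)\,d\tilde\mu+\int_0^{T\wedge T_0}\fint G(c\tilde\lambda,c\lambda)\,d\th\,dt.$$
The first term has $\QQ$-mean $0$ and variance $O(c)$. In the second,
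$$c\tilde\lambda=m^\s|\Phi'_{t-}(e^{\s+i\th})|^\a,\qquad c\lambda=|\Phi'_{t-}(e^{\s+i\th})|^{-\eta}.$$
By the definition of $T_0$, the second term is at most $\cJ_\s(m^\s)+C_\ve\d$. Since $\PP(E_c)=\E_\QQ(e^{-L}1_{E_c})$, we deduce that
$$\liminf_{c\to0}c\log\PP(E_c)\ge-I(\rho)-C\ve-C_\ve\d.$$
Let $\d\to0$ and then $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ZERO}]
A supersolution has $I_y(\rho)=0$ for all $y$, so the first claim follows from Proposition \ref{LB}.

Every $\rho\in\cM_1$ is a supersolution. If $d(\rho^c,\rho)<\d$, then comparing capacities shows that the clock of $\rho^c$ reads at most $C\d$ at $s=S$. Deleting the waiting times therefore shifts the parameter by at most $C\d$. Chains are uniformly Lipschitz in $s$ on $\{|z|=2\}$, so $d(\hat\rho^c,\rho)\le C\d$. Thus every non-empty open subset of $\cM_1$ has probability $e^{-o(1/c)}$, which is the second claim.
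\end{proof}

\section{Large deviation upper bound}\label{UPP}
In this section $\phi^c$ and $b^c$ denote the chain and clock density of $\rho^c$. Put
$$u^c_s(\th)=\log|(\phi^c_s)'(e^{\s+i\th})|,\qquad c'=\s\sqrt c.$$
Then $c\ll c'\ll\s^2$. Let $\Psi_s(\th)\ge0$ be a bounded measurable function of $s$, $\th$ and $\phi^c_s$, and set
$$Z=\int_0^Sb^c_s\fint(1-e^{-\Psi_s})e^{-\eta u^c_s}\,d\th\,ds-c\sum_{s_n\le S}\Psi_{s_n}(\Theta_n).$$
In real time, $\Psi$ is predictable and $b^c_s\,ds=dt$. The exponential supermartingale of the point process of arrivals gives $\E e^{Z/c}\le1$.

Suppose that $\liminf Z\ge Z_0$ along every sequence of outcomes for which $c\to0$ and $\rho^c\to\rho$. Then, for each $\ve>0$, we have $Z\ge Z_0-\ve$ whenever $c$ and $d(\rho^c,\rho)$ are small enough. Markov's inequality gives
\begin{equation}\label{UB}
\lim_{\d\to0}\limsup_{c\to0}c\log\PP(d(\rho^c,\rho)<\d)\le-Z_0.
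\end{equation}
The limits below are taken along such sequences, for which $b^c_s\,ds\to b_s\,ds$ weakly. We will choose $\Psi$ using the identity
\begin{equation}\label{DUAL}
G_-(x,y)=\sup_{\psi>0}\left\{(1-e^{-\psi})y-\psi x\right\}.
\end{equation}

\subsection{Regular histories}
\begin{proof}[Proof of Theorem \ref{LOCAL}]
By Proposition \ref{LB}, only the upper bound remains. Let $\rho$ be regular, with chain $\phi$, and write
$$x(\th,s)=\phi_s(e^{i\th}),\qquad a(\th,s)=|\phi_s'(e^{i\th})|.$$
The map $x$ is a diffeomorphism onto its image, with Jacobian $a^2m$. Fix a smooth function $\psi>0$ on $\T\times[0,S]$ and a constant $k\ge1$. Put $y=\s/2$ and $g=1-e^{-\psi}$, and define
$$
\mathcal E_s(\th)=\fint|\phi^c_s(e^{y+i\vt})-x(\th,s)|^2P_y(\th-\vt)\,d\vt,\qquad\chi=e^{-k\mathcal E}.
$$
The weight $\chi$ discounts particles which land far from the macroscopic front. We take $\Psi=-\log(1-\chi g)$. By convexity, $\Psi\le\chi\psi$.

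\emph{Supply of particles.} By Lemma \ref{CONT}, $\fint\mathcal E_s\,d\th\to0$ uniformly in $s$. The inequality $e^r\ge1+r$ gives
$$(1-e^{-\Psi})e^{-\eta u^c}=g\chi e^{-\eta u^c}\ge ga^{-\eta}\left(1-k\mathcal E-\eta(u^c-\log a)\right).$$
By Lemma \ref{CONT} again,
\begin{equation}\label{SUPPLY}
\liminf\int_0^Sb^c\fint(1-e^{-\Psi})e^{-\eta u^c}d\th\,ds\ge\int_0^Sb\fint ga^{-\eta}\,d\th\,ds.
\end{equation}

\emph{Number of particles.} At most $S/c'+1$ of the particles with $s_n\le S$ have $\g_n>c'$ or $s_n+\g_n>S$. They contribute $o(1)$ to $c\sum\Psi_{s_n}(\Theta_n)$.

Any other particle gives $\rho^c$ a mass $\g_n$ on the set
$$|s-s_n|\le c',\qquad|\th-\Theta_n|\le\Lambda\sqrt{c'}.$$
On this set $u^c$, $\mathcal E$ and $\log\psi$ vary by $o(1)$, uniformly in $n$. This follows from \eqref{DIST}, \eqref{CRUDE}, Harnack's inequality for $P_y$, and $c'\ll\s^2$. Since $c=\g_n\exp(\a u^c_{s_n}(\Theta_n))$, we obtain
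\begin{equation}\label{COUNT}
c\sum_{s_n\le S}\Psi_{s_n}(\Theta_n)\le o(1)+(1+o(1))\int\chi\psi\,e^{\a u^c}\,d\rho^c.
\end{equation}
As $0\le\a\le2$, concavity gives
\begin{equation}\label{YOUNG}
e^{\a u^c}\le(1-\a/2)a^\a+(\a/2)a^{\a-2}e^{2u^c}.
\end{equation}
For the first term we use $\chi\le1$ and $\int\psi a^\a\,d\rho^c\to\int\psi a^\a\,d\rho$.

\emph{Area.} For the second term, define a function on the plane by
$$f_k(w)=\max_{\th,s}\ \psi(\th,s)\,a(\th,s)^{\a-2}\exp(-k|w-x(\th,s)|^2).$$
The function $\log|(\phi^c_s)'|$ is harmonic and bounded at $\infty$, and $2y=\s$. So its average at radius $e^y$ against $P_y(\th-\cdot)$ is $u^c_s(\th)$. By Jensen's inequality, for all $(\th,s)$,
$$
\fint f_k(\phi^c_s(e^{y+i\vt}))\,|(\phi^c_s)'(e^{y+i\vt})|^2P_y(\th-\vt)\,d\vt\ \ge\ \psi a^{\a-2}\chi\,e^{2u^c}.
$$
We integrate this against $\rho^c(d\th,ds)$. The Lipschitz map $(\vt,s)\mapsto\phi^c_s(e^{y+i\vt})$ has Jacobian
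$$e^{2y}|(\phi^c_s)'(e^{y+i\vt})|^2P_y\rho^c_s(\vt).$$
By the Schwarz lemma, its image curves are strictly nested as the capacity increases. Between particles the Jacobian vanishes. The area formula therefore gives
$$\int\psi a^{\a-2}\chi\,e^{2u^c}\,d\rho^c\le\frac1{2\pi}\int_{\mathbb C}f_k\,dA.$$
As $k\to\infty$, the functions $f_k$ decrease to $(\psi a^{\a-2})\circ x^{-1}$ on the image of $x$, and to $0$ elsewhere. So the right side converges to
$$\int_0^S\fint\psi a^{\a-2}\,a^2m\,d\th\,ds=\int\psi a^\a\,d\rho.$$

Combine this with \eqref{SUPPLY}, \eqref{COUNT} and \eqref{YOUNG}, and let $k\to\infty$. We obtain \eqref{UB} with
$$Z_0=\int_0^S\fint\left((1-e^{-\psi})\,b\,a^{-\eta}-\psi\,m\,a^\a\right)d\th\,ds.$$
Let $\psi$ approach $\log_+(ba^{-\z}/m)$ uniformly. Then $Z_0\to I(\rho)$.
\end{proof}

\subsection{General histories}
Assume now that $\eta\ge\a/2$, so that $\eta>0$ by \eqref{PAR}. Define
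$$\kappa(\psi,u)=e^{-\eta u}\left(1-\exp(-\psi e^{-\a u})\right).$$
By \eqref{DUAL},
\begin{equation}\label{DUALK}
G_-(me^{\a u},be^{-\eta u})=\sup_{\psi>0}\{b\,\kappa(\psi,u)-\psi m\}.
\end{equation}

\begin{lemma}\label{CONV}
The function $\kappa$ is concave in $\psi$, and is convex and non-increasing in $u$.
\end{lemma}
\begin{proof}
Only convexity for $\a>0$ needs checking. Put $r=\psi e^{-\a u}$ and $\b=\eta/\a\ge1/2$. Then
$$\pd_u^2\kappa=\a^2e^{-\eta u}e^{-r}\left(\b^2(e^r-1)+(2\b+1)r-r^2\right).$$
The last factor is at least $(e^r-1)/4-r(r-2)$. This is clearly positive for $0<r\le2$. For $r>2$, we have $r(r-2)e^{-r}<1/5<(1-e^{-r})/4$.
\end{proof}

\begin{lemma}\label{BDRY}
For all $\rho\in\cM$, we have $I(\rho)=\lim_{y\to0}I_y(\rho)=\sup_{y>0}I_y(\rho)$. Moreover, $I$ is lower semicontinuous.
\end{lemma}
\begin{proof}
Fix $s$ with $b_s>0$, and put $u_y(\th)=\log|\phi_s'(e^{y+i\th})|$. Write $i_y$ and $i$ for the inner integrals in $I_y$ and $I$. By Lemma \ref{CONV}, the function \eqref{DUALK} is jointly convex in $(m,u)$ and non-increasing in each of these variables.

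Suppose that $1/\phi_s'\in H^\eta$. Then $u_y$ converges almost everywhere to an integrable function $u$, and $u_y\ge P_yu$ \cite[Chapter 2]{Dur}. Also $P_y\rho_s\ge P_ym_s$, and $P_y\rho_s\to m_s$ almost everywhere. Jensen's inequality gives $i_y\le i$, and Fatou's lemma gives $\liminf i_y\ge i$.

If instead $1/\phi_s'\notin H^\eta$, then $\fint e^{-\eta u_y}d\th\to\infty$. Taking $\psi=1$ in \eqref{DUALK} gives
$$i_y\ge(1-e^{-1})\,b_s\fint e^{-\eta u_y}1_{\{u_y\le0\}}\,d\th-1\to\infty.$$
The first claim follows on integrating in $s$, by Fatou's lemma.

Approximate a measurable, nearly optimal choice of $\psi$ in \eqref{DUALK} by continuous functions. This gives
\begin{equation}\label{SUPY}
I_y(\rho)=\sup_\psi\left\{\int_0^Sb_s\fint\kappa\left(\psi,\log|\phi_s'(e^{y+i\th})|\right)d\th\,ds-\int P_y\psi\,d\rho\right\},
\end{equation}
where $\psi$ ranges over continuous positive functions on $\T\times[0,S]$. By Lemma \ref{CONT}, each expression in braces is continuous in $\rho$.
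\end{proof}

\begin{proof}[Proof of Theorem \ref{FULL}]
The lower bound follows from Proposition \ref{LB} and Lemma \ref{BDRY}. For the upper bound, fix $\rho\in\cM$, $y>0$, $L>0$ and a continuous function $\psi>0$. Take
$$\Psi=\min\left(e^{-\a u^c}P_y\psi,\ L\right).$$
Then $(1-e^{-\Psi})e^{-\eta u^c}\ge(1-e^{-L})\kappa(P_y\psi,u^c)$. Using concavity in the first variable and then convexity in the second, for each $s$,
$$
\fint\kappa(P_y\psi,u^c)\,d\th\ge\fint\!\fint P_y(\th-\vt)\,\kappa(\psi(\vt),u^c(\th))\,d\vt\,d\th\ge\fint\kappa(\psi,P_yu^c)\,d\vt.
$$
Here $P_yu^c_s(\vt)=\log|(\phi^c_s)'(e^{\s+y+i\vt})|$, which converges uniformly to $\log|\phi_s'(e^{y+i\vt})|$.

Since $\psi$ is bounded below and $c\ll c'$, for small $c$ we have
$$c\Psi_{s_n}(\Theta_n)=\min\left(\g_nP_y\psi(\Theta_n,s_n),Lc\right)\le(\g_n\wedge c')\,P_y\psi(\Theta_n,s_n).$$
The initial part of the $n$th particle, of capacity $\g_n\wedge c'$, is driven within $o(1)$ of $(\Theta_n,s_n)$. At most one particle is unfinished at $s=S$, and it contributes at most $Lc$. Hence
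$$\limsup c\sum_{s_n\le S}\Psi_{s_n}(\Theta_n)\le\int P_y\psi\,d\rho.$$
We apply \eqref{UB}, let $L\to\infty$, and optimize over $\psi$ and $y$. By \eqref{SUPY} and Lemma \ref{BDRY}, the bound \eqref{UB} holds with $Z_0=I(\rho)$. Every closed subset of $\cM$ is compact, so a finite covering argument completes the proof.
\end{proof}

\section{Appendix}\label{APP}
\subsection{Estimate for a single particle}
\begin{lemma}\label{PART}
For each $r_0>1$ there is a constant $C=C(r_0,\Lambda)$ with the following property. Let $\phi$ be univalent on $D_0$, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Put
$$Y=\log\phi',\qquad\Delta=\log(\phi\circ F_{\g,\th})'-Y.$$
Suppose that $|z|\le r_0$ and $d=|z|-1\ge C\sqrt\g$. Then, with $\varrho=|z-e^{i\th}|$ and $H=H(\th,\cdot)$,
$$|\Delta(z)|\le\frac{C\g}{d\varrho},\qquad\left|\Delta(z)-\g\,(H\,DY+H+DH)(z)\right|\le\frac{C\g^{3/2}}{d\varrho^2}.$$
\end{lemma}
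\begin{proof}
By rotation we may take $\th=0$. Write $F=F_\g$ and $g(\vt,w)=wH(\vt,w)$. Let $w_u$ solve
$$\dot w_u=-\int g(\vt,w_u)\,\nu_u(d\vt),\qquad w_\g=z.$$
Then
$$F(z)=w_0,\qquad\log F'(z)=\int_0^\g\int\pd_wg(\vt,w_u)\,\nu_u(d\vt)\,du.$$
For $|w-z|\le\varrho/4$ and $|\vt|\le\varrho/4$, the derivatives of $g$ of order $j\le2$ are bounded by $C/\varrho^{j+1}$. Since $\varrho\ge d\ge C\sqrt\g$, it follows that
$$|w_u-z|\le C\g/\varrho\le\min(\sqrt\g,d/4)\qquad\text{for all }u\le\g.$$
As $\nu_u$ is supported in $\{|\vt|\le\Lambda\sqrt\g\}$, we get
$$F(z)-z=\g zH+O(\g^{3/2}/\varrho^2),\qquad\log F'(z)=\g(H+DH)+O(\g^{3/2}/\varrho^3).$$
By \eqref{DIST} and Taylor's theorem,
$$Y(F(z))-Y(z)=Y'(z)(F(z)-z)+O(\g^2/(d\varrho)^2).$$
Now $\Delta=Y\circ F-Y+\log F'$, and $|Y'(z)|\le4/d$, so both bounds follow.
\end{proof}

\subsection{Oscillating boundary values}
For a smooth function $g$ on $\T$ with Fourier coefficients $\hat g(j)$, set
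$$\Pi g(z)=\sum_{j\le-1}\hat g(j)z^j.$$

\begin{lemma}\label{PROJ}
Let $X$ be as in \eqref{PHASE}. Let $B(\th,t,w)$ be smooth on $\T\times[0,T]\times\{|w|\le r_0\}$ for some $r_0>1$, holomorphic in $w$, and zero at $w=0$. Put $B^n(\th,t)=B(\th,t,e^{-inX})$. Then the following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] On the circle, $\Pi B^n-B^n=O(1/n)$ in $C^1(\T\times[0,T])$.
\item[(b)] For each $r>1$, both $\Pi B^n$ and $\pd_t\Pi B^n$ tend to $0$ uniformly on $\{|z|\ge r\}\times[0,T]$.
\item[(c)] If $n\s\to v>0$, then $\Pi B^n(e^{\s+i\th})=B(\th,t,e^{-vX_\th-inX})+o(1)$ uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $B=\sum_{k\ge1}B_k(\th,t)w^k$. Every $C^N$ norm of $B_k$ decays geometrically in $k$. We have
$$\widehat{B^n}(j)=\sum_{k\ge1}\fint B_k\,e^{-i(knX+j\th)}\,d\th.$$
Let $\d=\frac12\min X_\th$. For $j\ge-\d n$, the phase has derivative at least $(kn+|j|)/C$, and its higher derivatives are $O(kn)$. Repeated integration by parts shows that, for such $j$ and every $N$, both $\widehat{B^n}(j)$ and its $t$-derivative are $O((n+|j|)^{-N})$. This proves (a). The remaining coefficients and their $t$-derivatives are $O(n)$, and $n\sum_{j>\d n}r^{-j}\to0$. This proves (b).

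By (a) and the Poisson formula,
$$\Pi B^n(e^{\s+i\th})=\int_\R\frac{B^n(\th+\s u,t)}{\pi(1+u^2)}\,du+o(1).$$
For bounded $u$, we have $nX(\th+\s u,t)=nX+vuX_\th+o(1)$. Expand in powers of $w$ and use
$$\int_\R\frac{e^{-ikvuX_\th}}{\pi(1+u^2)}\,du=e^{-kvX_\th}$$
to obtain (c).
\end{proof}

\end{document}
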